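# Multiple-Description Coding Near the Shannon Limit: The Cliff Effect and the Optimal Expected Distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we bound the performance of all $K$-channel multiple-description codes for a Gaussian source, whatever the vector dimension and the size of the descriptions. We derive an outer bound which, in contrast to bounds of Ozarow's type, exploits the descriptions that are lost. It shows that a code which is nearly rate-distortion optimal for $k<K$ descriptions cannot degrade gracefully below $k$.

For many descriptions we find the exact first-order rate penalty for avoiding this cliff, and we show that source-channel erasure codes attain it. For any fixed $K$ we find the optimal distortions below $k$ in the high-resolution limit. Finally, we show that under independent packet losses the minimum expected distortion exceeds the Shannon limit by $\Theta(\sqrt{\ln K/K})$. The constant in this last result is bounded from both sides but is not determined.

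## I. Introduction

Multiple description coding (MDC) represents a source by $K$ packets, any subset of which yields a reconstruction. Its purpose is a quality that falls gradually as packets are lost. The alternative is a single source code protected by an erasure code. That system is efficient at its design point and collapses just below it, which is known as the cliff effect.

For the Gaussian source and squared error, the two-channel problem was solved by Ozarow [2] and by El Gamal and Cover [3]. For more channels, exact solutions are known when one level of side receivers is combined with the central receiver [4], [5]. Schemes for the general symmetric problem include source-channel erasure codes [6], their layered version [7], and the schemes of Tian and Chen [8]. Østergaard, Jensen and Heusdens [1] took the expected distortion under independent packet losses as the criterion. They minimized it over a family of lattice quantizers and over $K$, which leaves open what the best code of any kind can do.

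The general outer bounds are due to Tian, Mohajer and Diggavi [9], see also [10], and extend Ozarow's argument. Let $R$ be the total rate and let $d_k$ be the distortion obtained from $k$ descriptions. For two levels $l<k$ the bounds read
$$
\frac RK\ge \frac1{2l}\ln\frac{1+v}{d_l+v}+\frac1{2k}\ln\frac{d_k+v}{(1+v)d_k},\qquad v>0 .
$$
The number $K$ enters only through the rate per description. If $K=k$, we may split the source vector into $k$ parts and quantize each part separately. This code is optimal at $k$ and has no cliff, since $1-d_l=\frac lk(1-d_k)$. The bounds above therefore cannot exclude a code that is both optimal and graceful.

Related questions have been studied for other models. Ahmed and Wagner [11] treat a binary source with erasure distortion. Roozbehani and Polyanskiy [12] limit the gracefulness of linear and of systematic binary codes, and leave general codes open. In joint source-channel coding of block length $n$, separation approaches the optimal expected distortion at the rate $\sqrt{\ln n/n}$ [13]. Kochman, Ordentlich and Polyanskiy [14] proved a lower bound of order $n^{-1/2}$ for a binary source and channel, and asked for the true order. Mahmood [15] treats Gaussian sources on block erasure channels under the different criterion of excess-distortion probability.

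In this paper we show that the cliff cannot be avoided when $k<K$, and we determine what it costs to move it.

- If the distortion is to remain controlled after a further small fraction $\delta$ of the descriptions is lost, then a rate $(R-\sigma+o(1))\delta$ is wasted at $k$, where $\sigma$ is given in (5). The codes of [6] waste exactly this much (Theorem IV.1).
- For fixed $K$ and no excess rate at $k$, the setting of [8] when $(K,k)=(3,2)$, systematic erasure codes are optimal below $k$ at high resolution (Theorem IV.2).
- The criterion of [1], minimized over all codes, exceeds the Shannon limit by $\Theta(\sqrt{\ln K/K})$ (Theorem V.1). If the number of received descriptions is instead uniform on a short interval, we obtain the exact constant (Theorem V.2).

No restriction is placed on the dimension, so each description may take arbitrarily many values compared with $K$.

The idea of the proof is as follows. Below the design point the descriptions of an efficient code are nearly independent, so the improvements they bring are nearly orthogonal. Orthogonal improvements can be added, also beyond the design point, where Ozarow's argument limits how fast the distortion can fall. Orthogonality of independent descriptions was already used by Witsenhausen [16]. The passage from small mutual information to small correlation is a form of Ahlswede's wringing [17], which we carry out with Gaussian observations as in [18]. Comparing two channel qualities in order to bound an expected distortion follows [14].

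The paper is organized as follows. Section II contains definitions and known tools. In Section III we construct the estimator that adds the improvements. Section IV presents the outer bounds, Section V treats the expected distortion, and Section VI gives numerical values. Longer proofs are placed in the appendices.

## II. Preliminaries

### A. Codes and Distortions

The source is $X\sim\mathcal N(0,I_L)$, and logarithms are natural. For random vectors in $\mathbb R^L$ we put $\langle U,V\rangle=\frac1LE\sum_iU_iV_i$ and $\|U\|^2=\langle U,U\rangle$. We write $\operatorname{mmse}(V|G)=\|V-E[V|G]\|^2$.

**Definition II.1.** A $(K,R)$ code consists of a dimension $L$ and discrete functions $M_1,\dots,M_K$ of $X$ with $\sum_iH(M_i)\le LR$.

Let $\pi$ be a uniformly random permutation of $\{1,\dots,K\}$, and let $M^k=(M_{\pi(1)},\dots,M_{\pi(k)})$. For side information $U$ such that $(X,U)$ is independent of $\pi$, define
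$$
d(k|U)=\operatorname{mmse}(X|\pi,M^k,U),\qquad H(k|U)=\tfrac1LH(M^k|\pi,U).
$$
Without side information we write $d_k$. This is the least distortion from $k$ descriptions, averaged over all subsets of that size, so the code need not be symmetric. The rate-distortion theorem gives $d_k\ge e^{-2Rk/K}$.

**Definition II.2.** The excess rate at $k$ is $\epsilon_k=Rk/K+\frac12\ln d_k\ge0$.

### B. Gaussian Side Information

Let $V$ be square integrable and let $W_t=tV+B_t$, where $B$ is a standard Brownian motion in $\mathbb R^L$ independent of $(V,G)$. We denote the path up to time $t$ by $W^t$. The theorem of Guo, Shamai and Verdú [19], applied conditionally on $G$, states that
$$
\tfrac1LI(V;W^\gamma|G)=\tfrac12\int_0^\gamma\operatorname{mmse}(V|G,W^t)\,dt. \tag{1}
$$
Linear estimation of $V-E[V|G]$ gives
$$
\operatorname{mmse}(V|G,W^t)\le\Phi_t(\operatorname{mmse}(V|G)),\qquad \Phi_t(d)=\frac d{1+td}. \tag{2}
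$$
The map $\Phi_t$ is increasing and 1-Lipschitz on $[0,\infty)$.

Let $Z$ be such an observation of the source itself. We abbreviate $d(k,s)=d(k|Z^s)$ and $H(k,s)=H(k|Z^s)$. The following facts are standard.

**Lemma II.1.** For $s,t\ge0$ we have

1. $H(k,s)=\frac12\int_s^\infty\left(\frac1{1+\tau}-d(k,\tau)\right)d\tau$.
2. $d(k,s+t)\le\Phi_t(d(k,s))$.
3. $H(k,s)$ is concave in $k$, vanishes at $k=0$, and has increments in $[0,R/K]$.
4. $e^{2H(k,0)}\le(1+t)e^{2H(k,t)}-t$.

*Proof.* Since $M^k$ is a function of $(X,\pi)$, for $t>s$ we have
$$
L\,(H(k,s)-H(k,t))=I(X;Z^t|Z^s)-I(X;Z^t|\pi,M^k,Z^s).
$$
The whole path $Z$ determines $X$ and the entropies are finite, so $H(k,t)\to0$ as $t\to\infty$. Hence (1) gives 1). Part 2) is (2). In 3), the negative of a second difference is a conditional mutual information between two descriptions, and $H(1,s)\le R/K$.

For 4), put $\lambda=1/d(k,t)-t$ and $Q=(1+t)e^{2H(k,t)}$. By 2), $d(k,\tau)$ is at least $1/(\lambda+\tau)$ for $\tau\le t$ and at most this for $\tau\ge t$. By 1) it follows that $Q\ge\lambda+t$ and $e^{2H(k,0)}\le Q\lambda/(\lambda+t)\le Q-t$. ∎

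Fix a design level $k\ge1$. Put $\Lambda=1/d_k$ and $g(s)=\frac1{\Lambda+s}-d(k,s)$, which is nonnegative by 2). Part 1) and the bound $H(k,0)\le Rk/K$ give
$$
H(k,s)=\frac12\ln\frac{\Lambda+s}{1+s}+\frac12\int_s^\infty g,\qquad \frac12\int_0^\infty g\le\epsilon_k. \tag{3}
$$
For $k'\ge k$, concavity gives $H(k',t)\le\frac{k'}kH(k,t)$. Inserting (3) into 4) leads to
$$
e^{2H(k',0)}\le(1+t)\left(\frac{\Lambda+t}{1+t}\,e^{2\epsilon_k}\right)^{k'/k}-t. \tag{4}
$$

### C. Performance Above the Design Point

For a received fraction $\alpha\in(0,1)$ define
$$
D^*=e^{-2\alpha R},\qquad \sigma=\frac{1-D^*}{2\alpha},\qquad \rho=1-\frac\sigma R=1-\frac{1-D^*}{\ln(1/D^*)}. \tag{5}
$$
Here $D^*$ is the Shannon limit, and $0<\rho<1$. Throughout the paper $R>0$ is fixed.

**Lemma II.2.** Consider $(K,R)$ codes with $k/K\to\alpha$, $a=b/K\to0$ and $\epsilon_k=o(a)$. Then
$$
H(k+b,0)-H(k,0)\le(\sigma+o(1))a.
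$$

*Proof.* For fixed $t$ and $k'=k+b$, the right-hand side of (4) equals
$$
\Lambda+\frac a\alpha(\Lambda+t)\ln\frac{\Lambda+t}{1+t}+o(a).
$$
We have $H(k,0)\ge\frac12\ln\Lambda$ and $\Lambda\to1/D^*$. Take logarithms, divide by $2a$, pass to the limit, and then let $t\to\infty$. ∎

This slope is attained by the source-channel erasure codes of Pradhan, Puri and Ramchandran [6]. Their result for independent quantization noises is the following. For any threshold $k_0=\beta_0K$ there are $(K,R)$ codes which, as $L\to\infty$, achieve
$$
d_k\le\psi(k/K)\ \text{ for all } k\ge k_0,\qquad \psi(\beta)=\Big[1+\frac\beta{\beta_0}\big(e^{2R\beta_0}-1\big)\Big]^{-1}. \tag{6}
$$
As $\beta_0$ and $\beta$ tend to $\alpha$, a Taylor expansion gives
$$
\psi(\beta)=\exp\big[-2R\beta+2(R-\sigma+o(1))(\beta-\beta_0)\big]. \tag{7}
$$

## III. Construction of Estimator

### A. Adding the Improvements

Suppose that a receiver holds $l$ descriptions and side information $U$, and put $\mathcal F=(\pi,M^l,U)$. Let $A_1,\dots,A_m$ be the next $m$ groups of $b$ descriptions in the order $\pi$, where $m\ge2$ and $l+mb\le K$. Define
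$$
V_0=E[X|\mathcal F],\qquad V_i=E[X|\mathcal F,A_i].
$$
The improvement due to one group, and the dependence between two groups, are
$$
x=\|V_1-V_0\|^2=d(l|U)-d(l+b|U),
$$
$$
\xi=\tfrac1LI(A_1;A_2|\mathcal F)=2H(l+b|U)-H(l|U)-H(l+2b|U).
$$

A small $\xi$ does not make the vectors $V_i-V_0$ orthogonal, because a few common bits can carry much energy. We therefore remove from each $V_i$ the part that a weak Gaussian observation reveals. Let $W_{i,t}=tV_i+B_{i,t}$ with independent Brownian motions. For $\gamma>0$ put
$$
z=d(l|U)-\operatorname{mmse}(X|\mathcal F,W_1^\gamma).
$$

**Lemma III.1.** For every $\gamma>0$ we have
$$
d(l|U)-d(l+mb|U)\ge m(x-z)-m(m-1)\sqrt{2\xi x/\gamma}.
$$

*Proof.* Let $E_i=V_i-E[V_i|\mathcal F,W_i^t]$, which depends on $t$. By data processing and (1),
$$
\xi\ge\tfrac1LI(W_1^\gamma;A_2|\mathcal F)=\tfrac1L\big[I(V_1;W_1^\gamma|\mathcal F)-I(V_1;W_1^\gamma|\mathcal F,A_2)\big]
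=\tfrac12\int_0^\gamma\big\|E[E_1|\mathcal F,W_1^t,A_2]\big\|^2dt.
$$
Fix $t\le\gamma$ at which the integrand is at most $2\xi/\gamma$, and put $y=\|E_1\|^2$. Since $E[X|\mathcal F,W_1^t]=E[V_1|\mathcal F,W_1^t]$, we have $\operatorname{mmse}(X|\mathcal F,W_1^t)=d(l+b|U)+y$. Hence $x-z\le y\le x$.

The vector $E_2$ is a function of $\mathcal F$, $A_2$ and the independent noise $B_2$. The Cauchy–Schwarz inequality therefore gives $\langle E_1,E_2\rangle\le\sqrt{2\xi y/\gamma}$. All these quantities are averages over $\pi$, so they are the same for every group and every pair of groups. Moreover,
$$
\langle X-V_0,E_i\rangle=\langle V_i-V_0,E_i\rangle=y.
$$
Thus the estimator $V_0+\sum_iE_i$ has distortion at most
$$
d(l|U)-my+m(m-1)\sqrt{2\xi x/\gamma}.
$$
It uses only $\pi$, $U$, $l+mb$ descriptions and independent noise, so its distortion is at least $d(l+mb|U)$. ∎

### B. Controlling the Removed Part

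We next take $U=Z^s$ and write $x(s)$, $\xi(s)$ and $z(s)$. The following lemma shows that $z(s)$ is small on average when $\gamma$ is small compared with $s$.

**Lemma III.2.** Let $l\le k$, $\theta>0$ and $\gamma=\theta^2s$. There is a function $\nu\ge0$ such that
$$
z(s)\le(1+\theta)^2\big(\theta x(s)+\nu(s)\big)\quad\text{for } s>0,\qquad
\int_0^\infty\nu\le\theta R\,\frac{k-l}K+2\epsilon_k.
$$

*Proof.* See Appendix A.

## IV. Analysis Near the Shannon Limit

### A. Many Descriptions

**Theorem IV.1.** Consider $(K,R)$ codes of arbitrary dimensions with $K\to\infty$ and $k/K\to\alpha\in(0,1)$. Let $j\ge1$ and $\delta=j/K\to0$. If
$$
d_{k-j}-d_k\le\delta^{1-c} \tag{8}
$$
for a constant $c>0$, then
$$
\liminf\frac{\epsilon_k}\delta\ge R-\sigma-14Rc^{1/4}. \tag{9}
$$
In particular, $d_{k-j}-d_k\le\delta^{1-o(1)}$ implies $\epsilon_k\ge(R-\sigma-o(1))\delta$. There are codes with $d_{k-j}-d_k=O(\delta)$ that attain this bound.

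*Proof.* See Appendix B.

Thus a code that wastes less than $(R-\sigma)\delta$, by a constant factor, has a cliff. Losing a further fraction $\delta$ of the descriptions raises its distortion by a polynomial factor more than $\delta$. The assumption $\alpha<1$ is essential, as the example with $K=k$ in Section I shows.

### B. Fixed Number of Descriptions

**Theorem IV.2.** Fix $1\le l<k<K$ and let $\Lambda_0=e^{2Rk/K}$. Every sequence of $(K,R)$ codes with $\epsilon_k\to0$ satisfies
$$
\liminf d_l\ge1-\frac{l(\Lambda_0-1)}{K\Lambda_0-(K-k)}. \tag{10}
$$
There is such a sequence which, for all $l<k$ at once, satisfies
$$
\limsup d_l\le1-\frac{l(\Lambda_0-1)}{K\Lambda_0}. \tag{11}
$$

*Proof.* See Appendix C.

The two bounds differ by at most $1/\Lambda_0$. At high resolution the optimal distortion is therefore $1-l/K$ for every $l<k$, and it drops to zero at $k$. Ozarow-type bounds give only $1-l/k$.

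## V. Expected Distortion

Let $N$ be the number of received descriptions, and assume that all subsets of a given size are equally likely. We denote by $\bar d(K)$ the infimum of $E\,d_N$ over all $(K,R)$ codes of all dimensions. Define
$$
C=2D^*(R-\sigma)=\frac{D^*}\alpha\Big(\ln\frac1{D^*}-1+D^*\Big).
$$

**Theorem V.1.** Let descriptions be lost independently with probability $p\in(0,1)$. Put $\alpha=1-p$ and $\eta=\sqrt{p(1-p)\ln K/K}$. Then, as $K\to\infty$,
$$
\Big(\frac{\rho^2}{1323}-o(1)\Big)C\eta\le\bar d(K)-D^*\le(1+o(1))\,C\eta.
$$

*Proof.* See Appendix D.

**Theorem V.2.** Let $N$ be uniform on the integers in $[(\alpha-w)K,(\alpha+w)K]$, where $\alpha\in(0,1)$, $w\to0$ and $wK\to\infty$. Then
$$
\bar d(K)=D^*+(C+o(1))\,w.
$$

*Proof.* See Appendix D.

**Remark V.1.** Consider a single source code protected by a maximum-distance separable (MDS) code, under independent losses. To make the failure probability $O(\eta)$, its threshold must lie $(1-o(1))K\eta$ below the mean. Its excess distortion is then at least $(2RD^*-o(1))\eta=(C/\rho-o(1))\eta$. By Theorem V.1, MDC gains at least the factor $1/\rho$ over this system, but it cannot improve the order of convergence.

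## VI. Numerical Evaluation

Table I evaluates the results as functions of the received rate, which is $\alpha R$ or $Rk/K$, expressed in bit/dim. The second column is the ratio between the optimal rate penalty $(R-\sigma)\delta$ and the penalty $R\delta$ of an MDS code. The last three columns bound $d_1$ for three descriptions of which any two are optimal.

**Table I.** Relative rate penalty, and bounds on $d_1$ for $K=3$ and $k=2$.

| Received rate | $\rho$ | Ozarow's bound | Bound (10) | Achievable (11) |
|---|---|---|---|---|
| 0.5 | 0.279 | 0.7500 | 0.8000 | 0.8333 |
| 1 | 0.459 | 0.6250 | 0.7273 | 0.7500 |
| 2 | 0.662 | 0.5313 | 0.6809 | 0.6875 |
| 4 | 0.820 | 0.5020 | 0.6675 | 0.6680 |

## VII. Conclusion and Discussion

We have shown that the descriptions which do not arrive constrain those which do. No multiple-description code with $k<K$ is both optimal at $k$ and graceful below $k$. With many descriptions, source-channel erasure codes give the optimal first-order tradeoff near the Shannon limit. Under independent losses the optimal expected distortion converges at the rate $\sqrt{\ln K/K}$.

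We have not determined the constant in Theorem V.1, and the factor $\rho^2/1323$ has not been optimized. The upper bound would be exact if the term $14Rc^{1/4}$ could be removed from (9) for every $c<1$. We do not know whether this is possible.

## Appendix A: Proof of Lemma III.2

Let $r=\theta s$, $d=d(l,s)$ and $d'=\operatorname{mmse}(X|\mathcal F,W_1^\gamma)=d-z(s)$. By data processing and (1),
$$
\tfrac1LI(W_1^\gamma;Z^{s+r}|\mathcal F)\le\tfrac1LI(W_1^\gamma;V_1|\mathcal F)\le\tfrac12\gamma x(s).
$$
The mutual information on the left equals $I(X;Z^{s+r}|\mathcal F)-I(X;Z^{s+r}|\mathcal F,W_1^\gamma)$. Hence (1) and (2) give
$$
\int_0^r\big[d(l,s+\tau)-\Phi_\tau(d')\big]d\tau\le\gamma x(s). \tag{12}
$$
For $\tau\le r$ we have $\tau d'\le\tau d\le\theta s/(1+s)\le\theta$, so that
$$
\Phi_\tau(d)-\Phi_\tau(d')=\frac{z(s)}{(1+\tau d)(1+\tau d')}\ge\frac{z(s)}{(1+\theta)^2}.
$$
Define
$$
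\Gamma(s,\tau)=\Phi_\tau(d(l,s))-d(l,s+\tau)\ge0,\qquad \nu(s)=\frac1\theta\int_0^\theta\Gamma(s,us)\,du.
$$
Dividing (12) by $r$ proves the pointwise bound.

To bound the integral of $\nu$, put $q(s)=d(l,s)-\frac1{\Lambda+s}$, with positive and negative parts $q_+$ and $q_-$. Since $d(k,s)\le d(l,s)$ and $g\ge0$, we have
$$
q_+(s)\le d(l,s)-d(k,s),\qquad q_-(s)\le g(s).
$$
By Lemma II.1 and (3), it follows that $\int q_+\le2R(k-l)/K$ and $\int q_-\le2\epsilon_k$.

The map $\Phi_\tau$ is increasing and 1-Lipschitz, and it sends $\frac1{\Lambda+s}$ to $\frac1{\Lambda+s+\tau}$. Therefore $\Gamma(s,\tau)\le q_+(s)-q(s+\tau)$, and
$$
\int_0^\infty\Gamma(s,us)\,ds\le\frac u{1+u}\int q_++\frac1{1+u}\int q_-\le2uR\,\frac{k-l}K+2\epsilon_k.
$$
Averaging over $u\in[0,\theta]$ completes the proof. ∎

## Appendix B: Proof of Theorem IV.1

The achievability claim follows from (6) and (7) with $k_0=k-j$ and sufficiently large $L$.

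For the converse put $\theta=c^{1/4}$. We may assume that $\theta\le1/14$, since (9) is otherwise trivial. By passing to a subsequence we may also assume that $\epsilon_k\le R\delta$. Define
$$
T=\ln(1/\delta),\qquad s_0=\delta^c/T,\qquad s_1=T,\qquad G(b,s)=H(k,s)-H(k-b,s).
$$
By Lemma II.1, $G(b,s)/b$ is nondecreasing in $b$ and lies in $[0,R/K]$.

*1) The slope below the design point.* By Lemma II.1 and (8),
$$
d(k-j,s)\le\Phi_s(d_{k-j})\le\frac1{\Lambda+s}+\delta^{1-c},
$$
so that $d(k-j,s)-d(k,s)\le g(s)+\delta^{1-c}$. From (3) and $H(k-j,0)\le R(k-j)/K$ we get $G(j,0)\ge R\delta-\epsilon_k+\frac12\int_0^\infty g$. Hence
$$
G(j,s_0)=G(j,0)-\frac12\int_0^{s_0}\big[d(k-j,s)-d(k,s)\big]ds\ge R\delta-\epsilon_k-\frac\delta{2T}.
$$
For every $b\ge j$, with $a=b/K$, this gives
$$
\frac{G(b,s_0)}a\ge R-\frac{\epsilon_k}\delta-\frac1{2T}. \tag{13}
$$

*2) Choice of the group size.* Consider the sizes $b=2^ij$ for which $\delta T\le a\le1/T$. There are $(1+o(1))T/\ln2$ of them. Uniformly over these sizes we have $a\to0$ and $\epsilon_k=o(a)$. For large $K$ we also have $k-2b\ge0$ and, because $\alpha<1$, $k+b\le K$.

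With $l=k-2b$, the dependence between two groups is $\xi_b(s)=G(2b,s)-2G(b,s)\ge0$. For every $s$ the following sum telescopes:
$$
\sum_b\frac{\xi_b(s)}{2a}=\sum_b\Big[\frac{G(2b,s)}{2a}-\frac{G(b,s)}a\Big]\le R.
$$
We integrate against $ds/s$ over $[s_0,s_1]$ and use $\ln(s_1/s_0)=(c+o(1))T$. It follows that one of the sizes satisfies
$$
\int_{s_0}^{s_1}\frac{\xi_b(s)}s\,ds\le(2c\ln2+o(1))Ra. \tag{14}
$$
We fix this $b$.

*3) Extrapolation beyond the design point.* Put
$$
x=d(k-2b,s)-d(k-b,s),\quad x'=d(k-b,s)-d(k,s),\quad x''=d(k,s)-d(k+b,s).
$$
Lemma III.1 with $m=3$ and $\gamma=\theta^2s$, combined with Lemma III.2, gives for every $s>0$
$$
2x\le x'+x''+3(1+\theta)^2(\theta x+\nu)+\frac6\theta\sqrt{\frac{2\xi_bx}s}. \tag{15}
$$
We multiply (15) by $\frac12$ and integrate over $[s_0,s_1]$. The terms are estimated as follows.

Let $v(s)=H(k-b,s)-H(k-2b,s)$, so that $\frac12\int x=v(s_0)-v(s_1)$. Concavity and (3) give
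$$
v(s_0)\ge G(b,s_0),\qquad v(s_1)\le\frac b{k-b}H(k,s_1)=o(a).
$$
Next, $\frac12\int x'\le G(b,s_0)$. By Lemma II.2,
$$
\tfrac12\int x''\le H(k+b,0)-H(k,0)\le(\sigma+o(1))a.
$$
We also have $\int x\le2Ra$ and $\int\nu\le2\theta Ra+o(a)$. Finally, the Cauchy–Schwarz inequality and (14) give
$$
\int\sqrt{2\xi_bx/s}\;ds\le\big(2\sqrt{2c\ln2}+o(1)\big)Ra.
$$
Collecting these estimates and using $\sqrt c=\theta^2$, we obtain
$$
\frac{G(b,s_0)}a\le\sigma+R\theta\Big[6(1+\theta)^2+6\sqrt{2\ln2}\Big]+o(1).
$$
For $\theta\le1/14$ the bracket is less than $14$. Comparison with (13) proves (9). The statement with $\delta^{1-o(1)}$ follows because (9) then holds for every $c>0$. ∎

## Appendix C: Proof of Theorem IV.2

*1) Achievability.* The construction is of the systematic type used in [8], [11]. Split $X$ into $K$ equal parts and quantize each at rate $Rk/K$ per sample. Represent each part by $k$ symbols of a large finite field, and encode all $kK$ symbols with a systematic MDS code of length $K^2$. Description $i$ carries the $k$ symbols of part $i$ and $K-k$ parity symbols. Any $k$ descriptions recover all parts, and any $l$ descriptions recover $l$ parts. As $L\to\infty$ we get $\epsilon_k\to0$ and (11).

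*2) Choice of side information.* For each code in the sequence define
$$
\Psi(\omega)=\inf\Big\{\sum_{i=0}^Kd(i|U):\ I(X;U)\le L\omega\Big\}.
$$
This function is nonincreasing with values in $[0,K+1]$. Choose positive numbers $\omega_0\ge\epsilon_k$ that tend to zero along the sequence, and put $\omega_{h+1}=\sqrt{\omega_h}$.

Fix an integer $J$. For some $h<J$ the value $\omega=\omega_h$ satisfies $\Psi(\omega)-\Psi(\sqrt\omega)\le(K+1)/J$, and $\omega\to0$. Choose $U$ within $1/J$ of the infimum $\Psi(\omega)$.

Let $\gamma=\omega^{3/4}$. Form $U'$ by adding to $U$, for every subset $S$ of the descriptions, an independent Gaussian observation of $E[X|M_S,U]$ up to time $\gamma$. Eventually
$$
I(X;U')\le L(\omega+2^{K-1}\gamma)\le L\sqrt\omega.
$$
No term $d(i|U)$ increases when $U$ is replaced by $U'$. Hence $d(i|U)-d(i|U')\le(K+2)/J$ for every $i$.

*3) Extrapolation.* We apply Lemma III.1 at a level $i\le k-2$ with $b=1$ and $m=K-i$. The observation $W_1^\gamma$ may be taken to be one of those in $U'$, so that $z\le(K+2)/J$.

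For $i'\le k$, concavity and (3) give $Ri'/K-\epsilon_k\le H(i',0)\le Ri'/K$. Without side information the dependence $\xi$ is therefore at most $2\epsilon_k$. Conditioning on $U$ raises it by at most $I(X;U)/L$. Thus $\xi\le3\omega$ and $\xi/\gamma\to0$.

With $y_i=d(i|U)-d(K|U)$, the lemma now reads
$$
y_i\ge(K-i)(y_i-y_{i+1})-O(1/J)-o(1),
$$
where the constants depend only on $K$. Equivalently,
$$
\frac{y_{i+1}}{K-i-1}\ge\frac{y_i}{K-i}-O(1/J)-o(1).
$$
Iterating from $i=0$ to $i=l-1$ gives
$$
d_l\ge d(l|U)\ge\frac{K-l}K\,d(0|U)+\frac lK\,d(K|U)-O(1/J)-o(1). \tag{16}
$$

By the rate-distortion theorem, $d(0|U)\ge e^{-2\omega}$ and $d(K|U)\ge e^{-2H(K,0)-2\omega}$. In (4) we take $k'=K$, pass to the limit along the sequence, and then let $t\to\infty$. This gives
$$
\limsup e^{2H(K,0)}\le1+\frac Kk(\Lambda_0-1).
$$
Inserting these bounds into (16) and letting $J\to\infty$ proves (10). ∎

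## Appendix D: Proofs of Theorems V.1 and V.2

In both proofs we use
$$
e_k=d_k-e^{-2Rk/K}\ge2\epsilon_ke^{-2Rk/K}\ge0. \tag{17}
$$
In both models $E[N/K]=\alpha+O(1/K)$, so Jensen's inequality gives
$$
E\,d_N\ge D^*+E\,e_N-O(1/K). \tag{18}
$$

*1) Upper bound in Theorem V.1.* Use (6) with $k_0=\lfloor(\alpha-\eta)K\rfloor$. The Chernoff bound gives
$$
P(N<k_0)\le\exp\Big(-\frac{K\eta^2}{2p(1-p)}+O(K\eta^3)\Big)=O(K^{-1/2}).
$$
The function $\psi$ has a uniformly bounded derivative on $[0,1]$, and $d_k\le1$ for all $k$. Hence $\bar d(K)\le\psi(\alpha)+O(K^{-1/2})$. By (7) this equals $D^*+(C+o(1))\eta$.

*2) Lower bound in Theorem V.1.* For each $K$ take a code within $1/K$ of the infimum. By the upper bound and (18), $E\,e_N=O(\eta)$. Fix $u\in(0,1)$ and $c>u^2$, and put
$$
j=\lfloor uK\eta\rfloor,\qquad \delta=j/K,\qquad h=\sqrt K(\ln K)^{1/4}.
$$
Then $h=o(j)$ and $\delta=K^{-1/2+o(1)}$. By Stirling's formula,
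$$
P(\alpha K-j-2h\le N\le\alpha K-j-h)=K^{-u^2/2+o(1)}.
$$
Some $l$ in this interval therefore has $e_l\le\delta^{1-u^2-o(1)}$.

Call $k$ typical if $|k-\alpha K|\le h$. The number $N$ is typical with probability tending to one. Every typical $k$ satisfies $k-j\ge l$ and $(k-l)/K=O(\delta)$. Hence, for large $K$,
$$
d_{k-j}-d_k\le d_l-e^{-2Rk/K}=e_l+O(\delta)\le\delta^{1-c}.
$$
We apply Theorem IV.1 to the typical $k$ with the smallest $\epsilon_k$, use (17) and (18), and let $c$ decrease to $u^2$. This gives
$$
\liminf\frac{\bar d(K)-D^*}\eta\ge2D^*R\,u\,(\rho-14\sqrt u).
$$
The choice $\sqrt u=\rho/21$ makes the right-hand side equal to $C\rho^2/1323$.

*3) Proof of Theorem V.2.* The upper bound follows from (6) and (7) with $k_0=\lceil(\alpha-w)K\rceil$.

For the lower bound take codes within $1/K$ of the infimum, so that $E\,e_N=O(w)$. Fix $u\in(0,1/2)$. Among the lowest fraction $u$ of the values of $N$ there is an $l$ with $e_l=O(w)$.

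Let $k$ be a value of $N$ with $k-l\ge uwK$. Then $\delta=(k-l)/K$ lies in $[uw,2w]$, and $d_l-d_k\le e_l+O(w)=O(\delta)$. Theorem IV.1, applied to the $k$ with the smallest ratio $\epsilon_k/\delta$, gives
$$
\epsilon_k\ge(R-\sigma-o(1))\,\frac{k-l}K
$$
uniformly over these $k$. Averaging over $N$ and using (17), we get $E\,e_N\ge(1-O(u)-o(1))Cw$. The theorem follows from (18) by letting $u\to0$. ∎
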